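# The Gerstenhaber bracket with a central element: a short proof of Hermann's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermann proved that the bracket of a Hochschild class with a central element $z$ is represented by a loop in a category of extensions. We give a short proof by evaluating loops in the derived category. There the loop bracket and the Gerstenhaber bracket solve the same equation, $\mathrm{ad}_z=i\beta p$, and this equation has at most one solution. The proof treats all positive degrees at once and needs no projectivity hypothesis.

## 1. The result

Let $A$ be a unital associative algebra over a commutative ring $K$. Write $\otimes=\otimes_K$. A bimodule is a module over $A^{\mathrm{ev}}=A\otimes A^{\mathrm{op}}$, and $\operatorname{Ext}$ is taken over this ring. Fix a bimodule $M$ and an element $z$ of the *$M$-relative center*
$$Z_M(A)=\{z\in Z(A): zm=mz\text{ for all }m\in M\}.$$
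As in [H1], we identify $z$ with the endomorphism $a\mapsto za$ of $A$. There are two operations
$$[-,z]:\mathrm{HH}^n(A,M)\to \mathrm{HH}^{n-1}(A,M),\qquad \langle-,z\rangle:\operatorname{Ext}^n(A,M)\to\operatorname{Ext}^{n-1}(A,M),$$
and a canonical map $\chi:\mathrm{HH}^*(A,M)\to\operatorname{Ext}^*(A,M)$. The first operation is given by Gerstenhaber's insertion formula [Ge]. The second is defined by a loop in the category of $n$-extensions. All definitions are recalled in Section 2.

### Previous work

Schwede [S] described the Gerstenhaber bracket of two classes of positive degree by a loop of extensions. Hermann supplied the missing case of degree zero. His main theorem [H1, Theorem 1 = Theorem 5.11] says that $\chi$ carries $[-,z]$ to $\langle-,z\rangle$ for $n=0,1$, and for all $n$ if $A$ is projective over $K$. In these cases $\chi$ is an isomorphism.

The loop bracket is defined using Retakh's isomorphism $u$ from $\operatorname{Ext}^{n-1}$ to the fundamental group of the category of $n$-extensions [R, H2]. Beyond this definition, Hermann's proof uses:

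1. Schwede's second construction of that isomorphism, from a projective resolution;
2. the comparison of the two constructions [H2, Lemma 5.3.3];
3. Schwede's lemma converting chain homotopies into homotopies of loops [S, Lemma 4.3];
4. Gerstenhaber's formula for the coboundary of a circle product;
5. a separate argument for $n=1$, using the universal derivation.

Volkov and Witherspoon [VW, §3] reprove (2) and (3) in exact categories, again with projective resolutions. Herscovich and Li [HL] compute the bracket with $\mathrm{HH}^0(A,A)$ on any projective resolution, from a homotopy between left and right multiplication by $z$. Their result concerns resolutions rather than loops.

### What is new

Let $\mathsf D$ be the derived category of bimodules. Complexes are graded homologically, so $M[k]$ is $M$ placed in degree $k$. For $n\ge1$, regard an $n$-extension
$$0\to M\xrightarrow{\,i\,}S_{n-1}\to\cdots\to S_0\xrightarrow{\,p\,}A\to0$$
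as its *middle complex* $S=(S_{n-1}\to\cdots\to S_0)$, together with the chain maps
$$M[n-1]\xrightarrow{\,i\,}S\xrightarrow{\,p\,}A .$$
Since $z$ is central in $A$, the formula $\mathrm{ad}_z(x)=zx-xz$ defines a natural endomorphism of every bimodule and of every complex of bimodules. It vanishes on $A$ and on $M$.

**Theorem.** *Let $A$ be any $K$-algebra, $M$ any bimodule, and $z\in Z_M(A)$.*

*(a) Let $S$ be an $n$-extension of $A$ by $M$, with $n\geq 1$. Then $\langle S,z\rangle$ is the unique $\beta\in\operatorname{Ext}^{n-1}(A,M)=\operatorname{Hom}_{\mathsf D}(A,M[n-1])$ such that*
$$\mathrm{ad}_z=i\,\beta\,p\qquad\text{in }\operatorname{End}_{\mathsf D}(S).\tag{$*$}$$

*(b) For all $n\ge0$ and all $\alpha\in\mathrm{HH}^n(A,M)$,*
$$\langle\chi(\alpha),z\rangle=\chi([\alpha,z]).$$

Part (b) contains Hermann's theorem. To my knowledge, (a) is new, as is (b) for $n>1$ without projectivity.

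The simplification comes from removing *both* ends of an extension. Morphisms of extensions are quasi-isomorphisms of middle complexes, so a loop at $S$ has a value in $\operatorname{Aut}_{\mathsf D}(S)$. This value determines the corresponding Ext class. Thus we never construct a homotopy of loops, choose a projective resolution, or lift a map.

None of (1)–(5) is used. Retakh's theorem enters only because it is part of the definition of $\langle-,z\rangle$. The one computation shared with [H1] and [HL] is that inserting $z$ gives a null-homotopy of $\mathrm{ad}_z$ on the bar resolution. We check this on a single generator in Step 3.

## 2. Definitions

### The Hochschild side

Let $\mu:B\to A$ be the bar resolution. Thus $B_k=A^{\otimes(k+2)}$ for $k\geq0$, the map $\mu$ is multiplication, and
$$d(a_0\otimes\cdots\otimes a_{k+1})=\sum_{j=0}^k(-1)^j\,a_0\otimes\cdots\otimes a_ja_{j+1}\otimes\cdots\otimes a_{k+1}.$$
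The map $\mu$ is a quasi-isomorphism for every $A$, and $\mathrm{HH}^*(A,M)$ is the cohomology of $\operatorname{Hom}_{A^{\mathrm{ev}}}(B,M)$. Define bimodule maps $h:B_k\to B_{k+1}$ by
$$h(a_0\otimes\cdots\otimes a_{k+1})=\sum_{j=0}^k(-1)^j\,a_0\otimes\cdots\otimes a_j\otimes z\otimes a_{j+1}\otimes\cdots\otimes a_{k+1}.$$
If the cocycle $c:B_n\to M$ represents $\alpha$, then $[\alpha,z]$ is by definition the class of $ch:B_{n-1}\to M$. This is the cochain written $c\bullet z$ in [H1, 4.12].

For $n\ge1$, the class $\chi(c)$ is that of the pushout extension
$$S_c:\quad 0\to M\to\frac{M\oplus B_{n-1}}{\{(-cx,dx):x\in B_n\}}\to B_{n-2}\to\cdots\to B_0\to A\to0 .$$
For $n=0$, it is the map $A\to M$ induced by $c$.

The map $\chi$ is clearly bijective in degree $0$. It is bijective in degree $1$ because the $1$-cocycles are the maps $\ker\mu\to M$, and the coboundaries are those that extend to the free bimodule $B_0$. If $A$ is $K$-projective, then $B$ is a projective resolution and $\chi$ is bijective in all degrees. These are the vertical isomorphisms in Hermann's statement.

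### The derived category

We use three textbook facts [GM, Chapters III–IV].

* **(D1)** In $\mathsf D$, quasi-isomorphisms are invertible and null-homotopic maps are zero. Mapping cones give distinguished triangles, and hence long exact Hom sequences.
* **(D2)** If $X$ is concentrated in degrees $\ge k$ and $Y$ in degrees $<k$, then $\operatorname{Hom}_{\mathsf D}(X,Y)=0$.
* **(D3)** $\operatorname{Ext}^k(A,M)=\operatorname{Hom}_{\mathsf D}(A,M[k])$.

We make the identification (D3) as follows. Given a $k$-extension with class $\beta$, let $T=(M\to T_{k-1}\to\cdots\to T_0)$. Let $q:T\to A$ be its augmentation, and let $b:T\to M[k]$ be the identity in degree $k$. Then $\beta=bq^{-1}$. For $k=0$, take $T=A$, $q=1$ and $b=\beta$.

For a $k$-cocycle $c$, the pushout defining $\chi(c)$ comes with a chain map $\phi:B\to T$ such that $q\phi=\mu$ and $b\phi=c$. (For $k=0$ it is $\mu$.) Viewing $c$ as a chain map $B\to M[k]$, we therefore have
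$$c=\chi(c)\,\mu\qquad\text{in }\mathsf D.\tag{1}$$

### Retakh's map

Fix $n\ge1$ and put $N=M[n-1]$. A morphism of $n$-extensions of $A$ by $M$ is a chain map of middle complexes that commutes with the maps $i$ and $p$. The fundamental groupoid of the category of $n$-extensions is obtained by formally inverting all morphisms. Write $\pi_1(S)$ for the automorphism group of $S$ in this groupoid.

The isomorphism $u_S:\operatorname{Ext}^{n-1}(A,M)\to\pi_1(S)$ is defined as follows [H1, 3.2]. Represent $\beta$ by $A\xleftarrow{q}T\xrightarrow{b}N$ as above. There are two morphisms of $n$-extensions
$$g_0,g_1:N\oplus T\to N\oplus A,\qquad g_0(m,y)=(m,qy),\quad g_1(m,y)=(m+by,qy).$$
The loop $u_S(\beta)$ is obtained from $g_1g_0^{-1}$ by taking the Baer sum with $S$.

The Baer sum $E\boxplus S$ is the complex $(E\times_AS)/\{(im,-im):m\in M\}$. The map $(m,y,s)\mapsto(y,s+im)$ identifies $(N\oplus T)\boxplus S$ with $T\times_AS$, and likewise $(N\oplus A)\boxplus S$ with $S$. So the definition reads
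$$u_S(\beta)=r_1r_0^{-1},\qquad r_0,r_1:T\times_AS\to S,\qquad r_0(y,s)=s,\quad r_1(y,s)=s+iby.\tag{2}$$

*Conventions.* For $n=1$, the loop $g_1g_0^{-1}$ is Hermann's matrix $\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$. For $n\ge2$, he uses the coordinates $(m+y,m)$ on the top term $M\oplus M$ of $N\oplus T$, so that $g_1$ and $g_0$ are the first and second projections. His diagram does not mark a direction of travel. We take the direction that extends the case $n=1$; the opposite one would replace $\beta$ by $-\beta$.

### Hermann's loop

This is the construction of [H1, 5.7–5.9]. Let $(S',i',p')$ be the pushout of $S$ along $z:M\to M$. Let $(S'',i'',p'')$ be the pullback of $S$ along $z:A\to A$. The canonical chain maps $v:S\to S'$ and $w:S''\to S$ satisfy
$$p'v=p,\qquad wi''=i.\tag{3}$$
By the universal properties, left and right multiplication by $z$ on $S$ factor as $wF_\lambda v$ and $wF_\varrho v$, where $F_\lambda,F_\varrho:S'\to S''$ are morphisms of extensions. The class $\langle S,z\rangle$ is defined by
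$$u_{S'}(\langle S,z\rangle)=F_\varrho^{-1}F_\lambda\qquad\text{in }\pi_1(S').\tag{4}$$

## 3. Proof of the theorem

For $n=0$, both sides of (b) lie in the zero group. Let $n\ge1$.

**Step 1. Equation $(*)$ has at most one solution.**

The cone of $i:N\to S$ is the resolution $M\to S_{n-1}\to\cdots\to S_0$ of $A$. So there is a distinguished triangle $N\xrightarrow{i}S\xrightarrow{p}A\to N[1]$. It gives exact sequences
$$\operatorname{Hom}_{\mathsf D}(N[1],N)\to\operatorname{Hom}_{\mathsf D}(A,N)\xrightarrow{\,-\circ p\,}\operatorname{Hom}_{\mathsf D}(S,N),$$
$$\operatorname{Hom}_{\mathsf D}(S,A[-1])\to\operatorname{Hom}_{\mathsf D}(S,N)\xrightarrow{\,i\circ-\,}\operatorname{Hom}_{\mathsf D}(S,S).$$
Both left-hand groups vanish by (D2). Hence $\beta\mapsto i\beta p$ is injective.

**Step 2. The class $\langle S,z\rangle$ solves $(*)$.**

A morphism of extensions is the identity on $N$ and induces a quasi-isomorphism on the cones of $i$. By the five lemma, it is a quasi-isomorphism of middle complexes. Therefore every equation in the fundamental groupoid also holds in $\mathsf D$.

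In (2), let $\rho:T\times_AS\to T$ be the projection. In $\mathsf D$ we have
$$r_1-r_0=ib\rho=i\beta q\rho=i\beta p\,r_0 .$$
Thus, for every $S$ and $\beta$, the loop $u_S(\beta)$ has the value $1+i\beta p$ in $\mathsf D$.

Apply this to $S'$ and $\beta=\langle S,z\rangle$. Equation (4) becomes
$$F_\lambda=F_\varrho(1+i'\beta p')=F_\varrho+i''\beta p'.$$
By (3),
$$\mathrm{ad}_z=w(F_\lambda-F_\varrho)v=wi''\,\beta\,p'v=i\beta p .$$
This proves (a). Conjugation by a morphism of extensions preserves $(*)$, so it also shows that $\langle S,z\rangle$ depends only on the class of $S$.

**Step 3. On the bar resolution, $dh+hd=\mathrm{ad}_z$.**

We use the well-known description of the augmented bar complex as an algebra (see [Gi, §4]). The sum $A\oplus B_0\oplus B_1\oplus\cdots$ is the tensor algebra over $A$ of the bimodule $B_0$. It is generated by $A$ and the element $e=1\otimes1$, which we declare odd, and
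$$a_0\otimes\cdots\otimes a_{k+1}=a_0\,e\,a_1\,e\cdots e\,a_{k+1}.$$
Put $d=\mu$ on $B_0$ and $d=h=0$ on $A$. The formulas for $d$ and $h$ say exactly that they are odd derivations with
$$d(e)=1,\qquad h(e)=eze .$$
Hence $dh+hd$ is an ordinary derivation. It vanishes on $A$ and sends $e$ to $ze-ez$. The derivation $\mathrm{ad}_z$ does the same, so the two are equal. Since $h$ vanishes on $A$, the identity also holds on the unaugmented complex $B$.

In particular, if $c$ is a cocycle, then so is $ch$, because $chd=\mathrm{ad}_z\,c-cdh=0$.

**Step 4. For $S=S_c$, the class $\chi(ch)$ solves $(*)$.**

Extend the $n$-cocycle $c$ by zero in the other degrees. Let $X$ be the graded bimodule $N\oplus B$ with differential
$$\partial(m,x)=(-cx,dx).$$
The exact sequence of complexes $0\to N\to X\xrightarrow{\pi}B\to0$ shows that $H_k(X)=0$ for $k\ge n$. By definition, $S_c$ is the truncation
$$X_{n-1}/\partial X_n\to X_{n-2}\to\cdots\to X_0 .$$
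So the quotient map $\tau:X\to S_c$ is a quasi-isomorphism. It satisfies $\tau(m,0)=im$ and $p\tau=\mu\pi$.

Put $\tilde h(m,x)=(0,hx)$. By Step 3, and because $\mathrm{ad}_z$ vanishes on $M$,
$$(\partial\tilde h+\tilde h\partial)(m,x)=(-chx,\ \mathrm{ad}_z x)=\mathrm{ad}_z(m,x)-(chx,0).$$
Compose with $\tau$ and pass to $\mathsf D$, where the left side is zero. Using (1) for the cocycle $ch$, we get
$$\mathrm{ad}_z\,\tau=i\,(ch)\,\pi=i\,\chi(ch)\,\mu\pi=i\,\chi(ch)\,p\,\tau .$$
Cancelling the isomorphism $\tau$ gives $(*)$.

By Steps 2 and 4, both $\langle S_c,z\rangle$ and $\chi(ch)$ solve $(*)$ for $S_c$. By Step 1 they are equal, which is (b). $\qquad\blacksquare$

**Remark.** By (a), $\langle S,z\rangle=0$ if and only if left and right multiplication by $z$ agree on $S$ in $\mathsf D$. For $n=1$, the complex $S$ is a single bimodule. We then recover Hermann's criterion [H1, 6.14–6.15]: a derivation $A\to M$ kills $z\in Z_M(A)$ if and only if $z$ acts centrally on the middle term of the associated extension. Part (a) extends this criterion to all positive degrees.
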